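\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prob}[1]{\mathrm{Pr}\left[#1\right]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Pin}{Pin}

\title{On the Lower Tail of the Giant Component of\\ Geometric Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A threshold \emph{geometric inhomogeneous random graph} (GIRG) with $n$ expected vertices and power-law exponent $\tau\in(2,3)$ typically has a giant component with about $\theta n$ vertices, for a constant $\theta>0$. It is known that the largest component is much smaller only with stretched exponential probability, but the available bounds lose at least a constant factor in the exponent.

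We determine the exponent up to a factor $1+o(1)$. In every dimension $d$, and for all $k\to\infty$ with $k/n$ bounded below $\theta$, the probability that no component has more than $k$ vertices is $\exp(-(1+o(1))\,J(k/(\theta n))\,n^\zeta)$. For $d=1$ we have $\zeta=(3-\tau)/2$, and we give an explicit formula for $J$. For $d\ge2$ we have $\zeta=(d-1)/d$, and $J(m)$ is the least surface energy of a partition of the unit cube into parts of volume at most $m$.
\end{abstract}

\section{Introduction}

In a geometric inhomogeneous random graph (GIRG)~\cite{bkl}, every vertex has a random position and a random power-law weight. In the threshold version, two vertices are adjacent when they are close compared to the product of their weights. The one-dimensional case is a close relative of hyperbolic random graphs~\cite{kpkvb}. For these, the existence of a giant component was shown by Bode, Fountoulakis, and M\"uller~\cite{bfm}, and a law of large numbers for its size by Fountoulakis and M\"uller~\cite{fm}.

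A natural next question is how unlikely it is that the giant is missing or too small. Bl\"asius, Friedrich, Katzmann, Ruff, and Zeif~\cite[Theorem~4]{bfkrz} proved that a threshold GIRG with exponent $\tau\in(2,3)$ has a component of linear size with probability $1-\exp(-\Omega(n^{(3-\tau)/2}))$. The strongest results we know are due to Jorritsma, Komj\'athy, and Mitsche~\cite{jkm1,jkm2}, who study a wide class of spatial graphs. They show that the giant has $(\theta+o(1))n$ vertices, and they identify the rate function of its \emph{upper} tail. For the probability of having fewer than $\rho n$ vertices, with any fixed $\rho<\theta$, they prove stretched exponential bounds. For threshold GIRGs their lower bound is $\exp(-O(n^\zeta))$, where
\begin{equation}\label{eq:zeta}
 \zeta=\frac{3-\tau}{2}\quad\text{if }d=1,\qquad\qquad \zeta=\frac{d-1}{d}\quad\text{if }d\ge2.
\end{equation}
They conjecture in~\cite{jkm1} that this power of $n$ is always correct, and they prove a matching bound $\exp(-\Omega(n^\zeta))$ in~\cite{jkm2} when long edges dominate, which here means $d=1$. These results do not identify the constant in front of $n^\zeta$, or show that there is one.

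In this paper, we find the exact logarithmic asymptotics of the lower tail. Let $\lc(G)$ be the number of vertices in the largest component of $G$. We show (Theorem~\ref{thm:main}) that
\[
 \Prob{\lc(G)\le k}=\exp\Big(-(1+o(1))\,J\Big(\frac{k}{\theta n}\Big)\,n^\zeta\Big)
\]
for a positive continuous function $J$ on $(0,1)$. This goes beyond the earlier bounds in three ways. First, it gives the leading constant. Second, it holds in every dimension and for every average degree. Third, it covers all $k\to\infty$ up to $\rho n$ for any $\rho<\theta$, and not only linear $k$. For $d=1$ we solve the underlying optimization problem. For example, if $\lambda$ is the parameter controlling the average degree, then
\[
 \Prob{\lc(G)\le\theta n/2}=\exp\Big(-(1+o(1))\,\frac{2}{3-\tau}\,\lambda^{(\tau-1)/2}\,n^{(3-\tau)/2}\Big).
\]

Our proofs use several known ideas. Paths of increasing weight and independent cells appear as in~\cite{bfkrz}. Disconnecting a graph by forbidding all vertices above a curve is the method behind the lower bounds in~\cite{km,jkm1}. Our contribution for $d=1$ is to find the best curve and to show that no other way of breaking the giant is cheaper. The non-crossing argument in that part is inspired by McCann's work on transport with concave costs~\cite{mccann}. For $d\ge2$ we follow the scheme of the Wulff construction for lattice models~\cite{acc,cerf,bodineau}, with a coarse graining in the spirit of~\cite{pisztora,pp}. The additional work there is to handle unbounded weights and edge lengths.

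Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:main} contains the proof.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Geometric Inhomogeneous Random Graphs.}
Fix $d\ge1$, $\tau\in(2,3)$, and $\lambda>0$, and write $\beta=\tau-1\in(1,2)$. Take a Poisson point process of intensity $1$ on $\mathbb R^d$. Each point is a vertex $v$ with position $x_v$ and an independent weight $w_v$, where $\Prob{w_v\ge t}=t^{-\beta}$ for $t\ge1$. In the graph $G_\infty$, two vertices $v,v'$ are adjacent if and only if
\[
 \|x_v-x_{v'}\|_\infty^d\le\lambda w_vw_{v'}.
\]
Let $N=n^{1/d}$, and let $G_n$ be the subgraph induced by $[0,N]^d$. After dividing positions by $N$, this is exactly the threshold GIRG $\mathcal G(n,\mathbb B^d,\tau,\lambda)$ of~\cite{bfkrz}. We write $G_n^W$ for its subgraph induced by the weights up to $W$. Let $\theta$ be the probability that a vertex with random weight, added to $G_\infty$ at the origin, lies in an infinite component. We write $|A|$ for the volume of $A\subseteq\mathbb R^d$, and \emph{a.a.s.} for ``with probability $1-o(1)$''.

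\subparagraph{Poisson Point Process.}
The vertices form a Poisson process in the space of positions and weights. An event is \emph{decreasing} if it is preserved by deleting vertices. Harris' inequality says that decreasing events are positively correlated. Mecke's formula says that the expectation of a sum over $j$-tuples of distinct vertices is obtained by adding $j$ points to the process and integrating over them with the intensity measure. See~\cite{lp} for both.

\subparagraph{The Reach of a Vertex.}
From now on, distances are Euclidean unless stated otherwise. A vertex of weight $w$ has \emph{reach} $r(w)=\sqrt d\,(\lambda w^2)^{1/d}$, and it \emph{touches} every set within distance $r(w)$. No edge is longer than the reach of its heavier endpoint. Hence, if the line segment of an edge meets a set, the heavier endpoint touches that set. For $d\ge2$ the expected reach $\E[r(w)]$ is finite, as $2/d<\beta$. For $d=1$ it is infinite, which is why the two cases differ.

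\subparagraph{Typical Components.}
A component is \emph{$M$-small} if it has at most $M$ vertices and all their weights are at most $M$. The next two lemmas are proved in Appendix~\ref{sec:appendix}. The second is a version of the known law of large numbers~\cite{fm,jkm1}.

\begin{lemma}\label{lem:small}
For every $\eps>0$ there are $M,c>0$ such that a.a.s.\ at least $(1-\theta-\eps)n$ vertices lie in $M$-small components of $G_n$. For large $n$ and every $W\ge M$, the same holds for $G_n^W$ with probability at least $1-3\exp(-cn/W)$.
\end{lemma}

\begin{lemma}\label{lem:lln}
We have $\theta>0$. A.a.s., the component of the heaviest vertex of $G_n$ has $(\theta+o(1))n$ vertices, and every other component has $o(n)$ vertices.
\end{lemma}

\subparagraph{Dense Percolation.}
We use a theorem of Deuschel and Pisztora~\cite{dp}. For $d\ge2$ and $\delta\in(0,1/2)$ there are $p_0<1$ and $c>0$ such that the following holds for large $s$. If the sites of $\{1,\dots,s\}^d$ are open independently with probability at least $p_0$, then with probability at least $1-\exp(-cs^{d-1})$ some open nearest-neighbor cluster has more than $(1-\delta)s^d$ sites.

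\subparagraph{Partitions.}
Let $d\ge2$. A \emph{partition} is a map $u\colon(0,1)^d\to\{1,\dots,q\}$, for some $q$, whose color classes have finite perimeter. Its \emph{interface} $S_u\subseteq(0,1)^d$ is its jump set, $\nu_u$ is the unit normal of $S_u$, and $\area$ is the $(d-1)$-dimensional Hausdorff measure. A partition is \emph{polyhedral} if it is constant on the cells of a finite hyperplane arrangement. Cubes may be rotated, and a cube \emph{has normal $\nu$} if one of its faces does. Let $\sigma$ be a continuous, even, non-negative function on the unit sphere. We use the following facts, see~\cite[Chapters~3 and~4]{afp} for the first two.
\begin{enumerate}
\item[(P1)] The partitions with $q$ classes of volume at most $m$ and with $\area(S_u)\le A$ form a compact set $\mathcal K(q,m,A)$ for the distance $|\{u\ne u'\}|$. If $m<1$ and $A$ is small enough, this set is empty by the relative isoperimetric inequality.
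\item[(P2)] For almost every $x\in S_u$ there are two distinct colors such that the following holds as a cube $Q$ with center $x$, normal $\nu_u(x)$, and side $b$ shrinks to $x$. Outside a set of volume $o(b^d)$, the map $u$ takes these colors on the two halves of $Q$. Moreover, $\area(S_u\cap Q)=(1+o(1))b^{d-1}$ and $\int_{S_u\cap Q}\sigma(\nu_u)=(\sigma(\nu_u(x))+o(1))b^{d-1}$.
\item[(P3)] Consider a family of closed cubes $Q$, each with $\area(S_u\cap Q)\ge b^{d-1}/2$ for its side $b$, that contains arbitrarily small cubes around almost every point of $S_u$. Then finitely many disjoint cubes of the family cover $S_u$ up to an arbitrarily small area. This is Vitali's covering theorem~\cite[Theorem~1.10]{falconer}.
\item[(P4)] For every partition $u$ there are polyhedral partitions $u_j$ with $|\{u_j\ne u\}|\to0$ and $\int_{S_{u_j}}\sigma(\nu_{u_j})\to\int_{S_u}\sigma(\nu_u)$. This is due to Braides, Conti, and Garroni~\cite{bcg}.
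\end{enumerate}

\section{Absence of a Large Component}\label{sec:main}

Most of the work goes into the event $\lc(G_n)\le m\theta n$ for a fixed $m\in(0,1)$. Even on this event, almost every small cell contains a local giant of density $\theta$, since anything else is far too unlikely. Coloring each cell by the component of its local giant therefore splits the ground space into classes of relative volume at most about $m$. We have to find the cheapest way to keep the classes apart.

For $d=1$, the cost comes from missing vertices with weights of order $\sqrt n$. This leads to a deterministic optimization problem, which we solve in Sections~\ref{sec:chains} and~\ref{sec:roof} and connect to the graph in Section~\ref{sec:heaviest}. For $d\ge2$, the cost comes from vertices of bounded weight near the interface. In Section~\ref{sec:tension} we define the cost per unit area and show how to build interfaces at that cost, and in Section~\ref{sec:blocks} we show that one cannot do better. Section~\ref{sec:final} extends both results to sublinear sizes.

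\subsection{Longest Chains}\label{sec:chains}

A \emph{pattern} splits $[0,1]$ into $s\ge2$ consecutive intervals $I_i=[b_{i-1},b_i]$ of lengths $a_i>0$ and gives them colors $\chi_i$ with $\chi_i\ne\chi_{i+1}$. Colors may repeat. A measurable function $f\colon[0,1]\to[0,\infty)$ is a \emph{roof} for the pattern if
\[
 f(x)f(y)\le|x-y|
\]
whenever $x$ and $y$ are interior points of intervals with different colors. Its \emph{cost} is $\int_0^1f^{-\beta}$. After rescaling, vertices below a roof have no edges between different colors, and the cost measures the expected number of vertices above it.

We will find the cheapest roof through a dual problem. For $c\in(0,\infty)^s$ and $t>0$, let $g_i(t)=(c_i+t)^{-1/\beta}$. Note that $g_i'=-g_i^{1+\beta}/\beta$. A \emph{chain} is an increasing sequence of indices in which consecutive members have different colors. A pair $(i,j)$ of consecutive members is a \emph{link}, and the \emph{length} of the chain is the sum of $g_i(t)g_j(t)$ over its links. Let $\Lambda_{ij}(t)$ be the largest length of a chain from $i$ to $j$, and define
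\[
 \Psi(c)=\int_0^\infty\Lambda_{1s}(t)\,dt.
\]
This is finite as $\beta<2$. By a \emph{longest chain} we mean one from $1$ to $s$. We first show that longest chains only gain indices as $t$ grows.

\begin{lemma}\label{lem:chains}
Fix $c$. For all but finitely many \emph{exceptional} $t>0$, there is a unique longest chain $P(t)$. It is constant between exceptional values, and $P(t)\subseteq P(t')$ for $t<t'$. If all colors are distinct and $(i,j)$ is a link of $P(t)$, then $g_k(t)<\min\{g_i(t),g_j(t)\}$ for $i<k<j$.
\end{lemma}
\begin{proof}
Fix $t_0>0$ and evaluate everything at $t_0$. If $(i,j)$ is a link of a longest chain and $i<k<j$, then
\begin{equation}\label{eq:hidden}
 \chi_k\ne\chi_j\ \Rightarrow\ g_k<g_i,\qquad\qquad \chi_k\ne\chi_i\ \Rightarrow\ g_k<g_j.
\end{equation}
Otherwise, replacing the link by $i,i+1,\dots,k,j$ or by $i,k,k+1,\dots,j$, respectively, gives a longer chain. This proves the last claim.

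We also need a \emph{pairing rule}. If $\chi_i\ne\chi_j$ and $\chi_k\ne\chi_l$, then in one of the pairings $\{i,k\},\{j,l\}$ and $\{i,l\},\{j,k\}$ both pairs have two colors. Indeed, if the first pairing fails, the second works.

Next, links of longest chains do not cross. Let $X_i=\Lambda_{1i}$, which is strictly increasing in $i$. For $i<j$ with different colors we have $X_j-X_i\ge g_ig_j$, with equality for links of longest chains. If $(i,j)$ and $(k,l)$ were such links with $i<k<j<l$, then
\[
 g_ig_jg_kg_l=(X_j-X_i)(X_l-X_k)=(X_k-X_i)(X_l-X_j)+(X_l-X_i)(X_j-X_k).
\]
Both summands are positive, and by the pairing rule one of them is already at least $g_ig_jg_kg_l$. This is a contradiction.

Consequently, between two consecutive common indices of two longest chains, one of the chains has a single link. Otherwise the longer of their first links would cross a link of the other chain. So the intersection and the union of two longest chains are longest chains. In particular, there are a smallest longest chain $P^-$ and a largest one $P^+$.

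Now let $P\subsetneq P'$ be longest chains. Consider a link $(i,j)$ of $P$ that is subdivided in $P'$, and a link $(k,l)$ of the subdivision. We claim that $g_k^\beta+g_l^\beta<g_i^\beta+g_j^\beta$. If $k=i$ or $l=j$, this follows directly from~\eqref{eq:hidden}. Otherwise it follows from~\eqref{eq:hidden} and the pairing rule. The products $g_kg_l$ in the subdivision sum to $g_ig_j$, and $(g_kg_l)'=-g_kg_l(g_k^\beta+g_l^\beta)/\beta$. Hence the length of $P'$ has a strictly larger derivative at $t_0$ than the length of $P$.

It follows that $P^-$ is the only longest chain slightly below $t_0$, and $P^+$ is the only one slightly above. Thus the exceptional values have no accumulation point in $(0,\infty)$, the chain is constant between them, and it gains an index at each of them. So there are at most $s$ of them.
\end{proof}

\subsection{The Cheapest Roof}\label{sec:roof}

The next lemma compares the cost of a roof with a minimum of functions that are linear in the lengths $a_i$. This will make it easy to optimize over all patterns.

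\begin{lemma}\label{lem:dual}
For every pattern, $F(c)=\sum_ia_ic_i+\Psi(c)$ has a minimum on $(0,\infty)^s$, and every roof has cost at least $\min F$. If all colors are distinct, some roof has cost exactly $\min F$.
\end{lemma}
\begin{proof}
We proceed in three steps. We use a minimizer of $F$ to define a function $f^*$, show that no roof is cheaper than $f^*$, and finally check that $f^*$ is a roof if the colors are distinct.

Extend $F$ to $[0,\infty)^s$, allowing the value $\infty$. It is lower semicontinuous by Fatou's lemma and tends to infinity with $\|c\|$, so it has a minimizer $c$. Adding $\eps$ to all coordinates changes $F$ by $\eps-\int_0^\eps\Lambda_{1s}$. If some $c_i$ were $0$, then $\Lambda_{1s}(t)\to\infty$ as $t\to0$, and this change would be negative for small $\eps$. So $c\in(0,\infty)^s$.

For non-exceptional $t$ and each link $(i,j)$ of $P(t)$, set $\xi_i^+(t)=g_j|g_i'|$ and $\xi_j^-(t)=g_i|g_j'|$. All other values $\xi_i^\pm(t)$ are $0$. Then $\partial\Lambda_{1s}/\partial c_i=-\xi_i^--\xi_i^+$. The difference quotients are $O((1+t)^{-1-2/\beta})$, so we may differentiate under the integral, and minimality gives
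\[
 a_i=\int_0^\infty(\xi_i^-+\xi_i^+)\,dt.
\]
Define
\[
 x_i^-(t)=b_{i-1}+\int_t^\infty\xi_i^-,\qquad\qquad x_i^+(t)=b_i-\int_t^\infty\xi_i^+.
\]
As $t$ decreases from $\infty$ to $0$, these points move from the ends of $I_i$ towards each other until they meet. Put $f^*(x_i^\pm(t))=g_i(t)$ whenever $\xi_i^\pm(t)>0$. This defines $f^*$ at all but finitely many points, where we set it to $0$.

If $i<j$ both lie in $P(t)$, they stay in the longest chain for all larger parameters. For these parameters, $-\Lambda_{ij}'=\xi_i^++\sum_{i<k<j}(\xi_k^-+\xi_k^+)+\xi_j^-$. Integrating from $t$ to $\infty$ gives
\begin{equation}\label{eq:gap}
 x_j^-(t)-x_i^+(t)\ge\Lambda_{ij}(t).
\end{equation}
If $(i,j)$ is a link of $P(t)$, then $\xi_k^\pm$ vanishes on $(0,t)$ for $i<k<j$, and both sides of~\eqref{eq:gap} equal $g_ig_j$.

For the second step, let $f$ be a roof. For a link $(i,j)$ of $P(t)$, the points $x=x_i^+(t)$ and $y=x_j^-(t)$ satisfy $f(x)f(y)\le g_ig_j$. The inequality of arithmetic and geometric means gives
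\[
 f(x)^{-\beta}\xi_i^++f(y)^{-\beta}\xi_j^-=\frac{g_ig_j}{\beta}\left(\Big(\frac{g_i}{f(x)}\Big)^\beta+\Big(\frac{g_j}{f(y)}\Big)^\beta\right)\ge\frac2\beta\,g_ig_j,
\]
with equality if $f$ is replaced by $f^*$. We sum over the links and integrate over $t$. This shows that $f$ has cost at least $\frac2\beta\Psi(c)$ and that $f^*$ has exactly this cost. As $\Psi$ is homogeneous of degree $1-2/\beta$, minimality along the ray through $c$ gives $\sum_ia_ic_i=(2/\beta-1)\Psi(c)$. Hence $\frac2\beta\Psi(c)=F(c)$.

For the third step, let all colors be distinct. Fix a point $x=x_i^\pm(t_0)$ with $\xi_i^\pm(t_0)>0$, and let $z=f^*(x)=g_i(t_0)$. Of any two points we may call the one with the larger parameter $x$. By left--right symmetry it thus suffices to prove
\begin{equation}\label{eq:delta}
 \Delta_j(t):=x_j^-(t)-x-zg_j(t)\ge0\qquad\text{for non-exceptional }t\le t_0\text{ and }i<j\in P(t).
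\end{equation}
Let $(k,l)$ be the link of $P(t)$ with $k\le i<l$. Lemma~\ref{lem:chains} gives $g_k(t)\ge g_i(t)\ge z$. If $\Delta_l(t)\ge0$, then~\eqref{eq:delta} follows for every $j>l$ in $P(t)$, since by~\eqref{eq:gap}
\[
 x_j^-(t)-x\ge zg_l+\Lambda_{lj}\ge\frac{z}{g_k}\,(g_kg_l+\Lambda_{lj})=\frac z{g_k}\,\Lambda_{kj}\ge zg_j.
\]
At $t=t_0$ we have $k=i$, and $\Delta_l\ge0$ by~\eqref{eq:gap}. Between exceptional values, $\Delta_l'=-(g_k-z)|g_l'|\le0$, so $\Delta_l\ge0$ persists as $t$ decreases. When $t$ drops below an exceptional value, the chain only loses indices and all $\Delta_j$ are continuous. Thus~\eqref{eq:delta} holds throughout.
\end{proof}

We can now write down the rate function. For $m\in(0,1]$ and $q=\lceil1/m\rceil$, let
\begin{equation}\label{eq:Phi}
 \Phi(m)=\inf_{c\in(0,\infty)^q}\Big\{m\sum_{i=1}^qc_i-(qm-1)\max_ic_i+\Psi_q(c)\Big\},
\end{equation}
where $\Psi_q$ is the function $\Psi$ for $q$ distinct colors, that is,
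\[
 \Psi_q(c)=\int_0^\infty\max_{1\le i_0<\dots<i_l\le q}\ \sum_{j=1}^l\big((c_{i_{j-1}}+t)(c_{i_j}+t)\big)^{-1/\beta}\,dt.
\]

\begin{lemma}\label{lem:Phi}
For $m<1$, the least cost of a roof, over all patterns whose color classes have measure at most $m$, is $\Phi(m)>0$. It is attained with $q$ intervals of distinct colors, of which at least $q-1$ have length $m$. The function $\Phi$ is continuous. With $\zeta=1-\beta/2$, it satisfies $m^{1-\zeta}\Phi(m)\to1/\zeta$ as $m\to0$, and
\begin{equation}\label{eq:two}
 \Phi(m)=\inf_{p\ge0}\Big\{\int_0^1\sqrt{x^{-\beta}+p^2}\,dx-(2m-1)p\Big\}\qquad\text{for }\tfrac12\le m<1.
\end{equation}
\end{lemma}
\begin{proof}
Take $q-1$ intervals of length $m$ and one of length $m-(qm-1)$, all with distinct colors. Minimizing $F$ over $c$ and over the position of the last interval gives~\eqref{eq:Phi}. By Lemma~\ref{lem:dual}, $\Phi(m)$ is therefore the cost of a roof, and in particular it is positive.

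Conversely, consider any pattern with classes of measure at most $m$, and any $c$. There are at least $q$ colors. From each color pick an interval with the smallest $c_i$, and keep the $q$ smallest of these values. Let $c'$ list them from left to right, and let $\bar c=\max_ic_i'$. Every chain on the kept intervals extends to a chain from $1$ to $s$, so $\Psi(c)\ge\Psi_q(c')$. Moreover, $\sum_ia_i(c_i-\bar c)\ge m\sum_i(c_i'-\bar c)$, because colors that were not kept contribute non-negatively. As $\sum_ia_i=1$, this gives $F(c)\ge\Phi(m)$.

For fixed $q\ge2$, the right side of~\eqref{eq:Phi} is a non-negative infimum of affine functions of $m\in[1/q,1/(q-1)]$. So it is concave and upper semicontinuous, and hence continuous on this closed interval. At $m=1/(q-1)$, the largest coordinate cancels from the linear part. Deleting it does not increase $\Psi$, while appending a coordinate that tends to infinity changes $\Psi$ by $o(1)$. Thus the formulas for $q$ and $q-1$ agree there, and $\Phi$ is continuous.

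For the limit, note that $\min_{h>0}\{mh+\int_0^\infty(h+t)^{-2/\beta}dt\}=m^\zeta/\zeta$. Choosing all $c_i$ equal gives $\Phi(m)\le qm^\zeta/\zeta$. For a lower bound, use the chain $1,2,\dots,q$ and keep only the at least $q-3$ links that avoid a fixed largest coordinate. For such a link, $h=(c_i+c_{i+1})/2$ satisfies $g_ig_{i+1}\ge(h+t)^{-2/\beta}$. Summing gives $\Phi(m)\ge(q-3)m^\zeta/\zeta$.

Finally, for $q=2$ write $\{c_1,c_2\}=\{h-p,h+p\}$. The expression in~\eqref{eq:Phi} becomes $h+\int_h^\infty(t^2-p^2)^{-1/\beta}dt-(2m-1)p$. It is minimal at $h=\sqrt{1+p^2}$, where the first two terms equal the integral in~\eqref{eq:two}, as one sees by integrating over level sets.
\end{proof}

\subsection{The Heaviest Vertex of Each Cell}\label{sec:heaviest}

Let $d=1$. To extract a roof from the graph, we record the heaviest vertex in each of many cells. This gives the roof condition only up to the width of two cells. The next lemma shows that the error can be repaired at negligible cost, however often the color changes.

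\begin{lemma}\label{lem:repair}
Fix $m\in(0,1)$ and $\eps>0$, and let $s$ be large enough. Split $[0,1]$ into $s$ equal cells, and color them with each color used at most $ms$ times. Let $Y>0$ be constant on each cell, with $Y(x)Y(y)\le|x-y|+2/s$ whenever $x,y$ have different colors. Then $\int_0^1Y^{-\beta}\ge\Phi(m)-\eps$.
\end{lemma}
\begin{proof}
We may assume $\int Y^{-\beta}\le A:=\Phi(m)$. Fix $0<\delta<\min\{1/2,1-m\}$. Since
\[
 \int_0^\infty|\{Y<\eta\}|\,\eta^{-\beta-1}\,d\eta=\frac1\beta\int_0^1Y^{-\beta}<A,
\]
there is an $\eta\in[e^{-A/\delta},1]$ for which $U=\{Y<\eta\}$ has measure at most $\delta\eta^\beta$. Outside $U$ put $f=(1-\delta)Y\ge\eta/2$. For large $s$ we have $2/s\le\delta\eta^2$, and then $f(x)f(y)\le|x-y|$ for all $x,y\notin U$ with different colors.

We now recolor $U$. For each $y\notin U$, give the color of $y$ to all points within distance $\eta f(y)/8$. If $y$ and $y'$ have different colors, their intervals are at distance at least
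\[
 f(y)f(y')-\eta\,(f(y)+f(y'))/8\ge f(y)f(y')/2\ge\eta^2/8.
\]
Give each uncovered point the color of the nearest covered point. The result is a pattern with classes of measure at most $m+\delta$. Each color change is the midpoint of its own uncovered gap, which lies in $U$ and has length at least $\eta^2/8$. So there are at most $8\delta\eta^{\beta-2}$ color changes.

On $U$, put $f(x)=\min\{\eta/8,\sqrt{D(x)}\}$, where $D(x)$ is the distance to the nearest color change. Let $x\in U$ and $y$ have different colors. If $y\notin U$, then $|x-y|\ge\eta f(y)/8\ge f(x)f(y)$. If $y\in U$, then $|x-y|\ge D(x)+D(y)\ge f(x)f(y)$. So $f$ is a roof. Its cost on $U$ is at most
\[
 (8/\eta)^\beta|U|+8\delta\eta^{\beta-2}\cdot2\int_0^{\eta^2}t^{-\beta/2}\,dt=O(\delta).
\]
Lemma~\ref{lem:Phi} gives $\Phi(m+\delta)\le(1-\delta)^{-\beta}\int Y^{-\beta}+O(\delta)$. As $\Phi$ is continuous, the claim follows for small $\delta$.
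\end{proof}

\begin{lemma}\label{lem:rate1}
Let $d=1$ and $m\in(0,1)$. Then $-n^{-\zeta}\log\Prob{\lc(G_n)\le m\theta n}\to\lambda^{\beta/2}\Phi(m)$.
\end{lemma}
\begin{proof}
Let $\mu=\lambda^{\beta/2}n^\zeta$. Divide all positions by $n$, and call $w_v\sqrt{\lambda/n}$ the \emph{height} of $v$. Two vertices are adjacent if and only if their distance is at most the product of their heights. The vertices of height at least $y$ have intensity $\min\{n,\mu y^{-\beta}\}$ on $[0,1]$.

For the lower bound on the probability, fix $m'<m$ and take the optimal pattern and roof $f$ for $m'$ from Lemma~\ref{lem:Phi}. With probability at least $\exp(-\mu\Phi(m'))$, all vertices lie strictly below $f$, and then no edge joins two intervals. By Lemma~\ref{lem:lln}, a.a.s.\ no interval induces a component with more than $m\theta n$ vertices. Both events are decreasing, so they hold together with probability at least $(1-o(1))\exp(-\mu\Phi(m'))$. Now let $m'\to m$.

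For the upper bound, fix a small $\eps>0$ and use $s=\lceil\eps\mu\rceil$ equal cells. Each induces an independent copy of $G_{n/s}$. A cell is \emph{good} if, within the cell, its heaviest vertex lies in a component with at least $(1-\eps)\theta n/s$ vertices. By Lemma~\ref{lem:lln}, more than $\eps s$ cells fail to be good with probability at most $2^so(1)^{\eps s}=e^{-\omega(\mu)}$. Some cell is empty with probability at most $se^{-n/s}=e^{-\omega(\mu)}$, since $\zeta<1/2$.

Assume that neither happens and that $\lc(G_n)\le m\theta n$. Color each cell by the component of $G_n$ containing its heaviest vertex, and let $Y_i$ be the height of this vertex in cell $i$. Each color is used at most $m's$ times, where $m'=m/(1-\eps)+\eps<1$. Vertices in different components are not adjacent, so Lemma~\ref{lem:repair} applies. For $Z_i=\mu Y_i^{-\beta}/s$ it gives $\sum_iZ_i\ge\mu(\Phi(m')-\eps)$.

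Set $Z_i=0$ for empty cells. The $Z_i$ are independent and satisfy $\Prob{Z_i>t}\le e^{-t}$, so $\E[e^{(1-\eps)Z_i}]\le1/\eps$. By Markov's inequality,
\[
 \Prob{\lc(G_n)\le m\theta n}\le e^{-\omega(\mu)}+\eps^{-s}\exp\big(-(1-\eps)\mu(\Phi(m')-\eps)\big).
\]
Letting $\eps\to0$ after $n\to\infty$ completes the proof.
\end{proof}

\subsection{Surface Tension}\label{sec:tension}

In this section and the next, let $d\ge2$, so that $n^\zeta=N^{d-1}$. Fix $\alpha\in(1/\beta,1)$. For a cube $Q$ with side $L$ and normal $\nu$, let $\Pi$ be the hyperplane through its center orthogonal to $\nu$. Let $G_Q$ be the graph induced by the vertices in $Q$ of weight at most $L^\alpha$. Its edges have length at most $R_L=r(L^\alpha)=o(L)$.

A \emph{signing} gives each vertex of $G_Q$ a sign, constant on components. A vertex is \emph{misplaced} if its sign differs from the side of $\Pi$ on which it lies. We consider two decreasing events:
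\begin{itemize}
\item $\Sep(Q,\delta)$: some signing has at most $\delta L^d$ misplaced vertices.
\item $\Pin(Q)$: in some signing, no vertex within distance $R_L$ of $\partial Q$ is misplaced or touches $\Pi$.
\end{itemize}
The \emph{surface tension} in direction $\nu$ is
\[
 \sigma(\nu)=\sup_{\delta>0}\ \liminf_{L\to\infty}\ \inf_Q\ \frac{-\log\Prob{\Sep(Q,\delta)}}{L^{d-1}},
\]
where $Q$ ranges over the cubes with side $L$ and normal $\nu$. Clearly $\sigma(-\nu)=\sigma(\nu)$. Moreover, $\sigma\le2\E[r(w)]$, because $\Sep(Q,\delta)$ holds if no vertex in $Q$ touches $\Pi$.

The event $\Sep$ is what we can deduce from the absence of a large component, while $\Pin$ is what we need to glue cubes together. The next lemma shows that the second is essentially no less likely than the first. It uses the idea of cutting along a surface with few defects from~\cite{bodineau,cerf}.

\begin{lemma}\label{lem:pin}
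For every $\eps>0$ there is a $\delta>0$ such that all cubes $Q$ with large enough side $L$ satisfy $\Prob{\Sep(Q,\delta)}\le\exp(\eps L^{d-1})\Prob{\Pin(Q)}$.
\end{lemma}
\begin{proof}
Let $Q_t$ be $Q$ scaled by $t$ about its center. For a small $\eta>0$, a large $M$, and $t\in[1-2\eta,1-\eta]$, let $Z_t$ be the region of positions and weights that consists of the potential vertices of $G_Q$ which
\begin{enumerate}
\item[(a)] lie outside $Q_{1-3\eta}$ and touch $\Pi$, or
\item[(b)] have weight above $M$ and touch $\partial Q_t$.
\end{enumerate}
For large $L$, it contains at most $(6d\eta\,\E[r(w)]+4d\,\E[r(w)\mathbf 1_{w>M}])L^{d-1}$ vertices in expectation. Fix $\eta$ and $M$ so that this is at most $\eps L^{d-1}/2$.

Let $B_t$ be the set of points within distance $r(M)$ of $\partial Q_t$. Then $|B_t|\le4d\,r(M)L^{d-1}$. Restrict $t$ to a grid with spacing $6r(M)/L$, so that the sets $B_t$ are disjoint. On $\Sep(Q,\delta)$, one of them contains at most $h=6\delta\,r(M)L^{d-1}/\eta$ misplaced vertices. Delete these vertices and all vertices in $Z_t$. Then give each vertex outside $Q_t$ the sign of its side.

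We check that this is a signing of the remaining graph. Edges inside $Q_t$ are unaffected. Any other edge has both endpoints outside $Q_{1-3\eta}$, as $R_L=o(L)$. By~(a), they lie on the same side of $\Pi$. If one endpoint is in $Q_t$, then by~(b) both weights are at most $M$. So this endpoint lies in $B_t$ and is not misplaced. Hence the two signs agree in every case, and the remaining vertices satisfy $\Pin(Q)$.

It remains to bound the price of the deletions. Let $p_t$ be the probability that the vertices outside $Z_t$ satisfy $\Pin(Q)$. They are independent of whether $Z_t$ is empty, so $p_t\le\exp(\eps L^{d-1}/2)\Prob{\Pin(Q)}$. Among the vertices outside $Z_t$, count the sets of $j$ vertices in $B_t$ whose deletion produces $\Pin(Q)$. By Mecke's formula, their expected number is at most $p_t|B_t|^j/j!$. Therefore
\[
 \Prob{\Sep(Q,\delta)}\le\sum_tp_t\sum_{j\le h}\frac{|B_t|^j}{j!}\le\sum_tp_t\,\delta^{-h}e^{\delta|B_t|}.
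\]
There are $O(L)$ values of $t$, and $\delta^{-h}e^{\delta|B_t|}\le\exp(\eps L^{d-1}/4)$ for small $\delta$.
\end{proof}

The \emph{energy} of a partition is $\mathcal E(u)=\int_{S_u}\sigma(\nu_u)$. For polyhedral $u$ this is a finite sum. In general it is well defined because $\sigma$ is continuous, as we show in Lemma~\ref{lem:cont}.

\begin{lemma}\label{lem:walls}
Let $u$ be a polyhedral partition of a possibly rotated unit cube $D$, and let $\eps>0$. There is a constant $R$ such that, for large $N$, the following decreasing event has probability at least $\exp(-(\mathcal E(u)+\eps)N^{d-1})$. The graph induced by $ND$ has a coloring that is constant on components and in which every vertex $v$ at distance more than $R$ from $NS_u$ has color $u(x_v/N)$.
\end{lemma}
\begin{proof}
Let $F_1,\dots,F_p$ be the closed facets in $D$ of the hyperplane arrangement that separate different colors, and let $\nu_j$ be their normals. Fix a small $\gamma>0$. Let $F_j'$ be a shrunken copy of $F_j$ in its relative interior with $\area(F_j\setminus F_j')\le\gamma$. By Lemma~\ref{lem:pin} and the definition of $\sigma$, there is a cube $Q_j$ with normal $\nu_j$ and arbitrarily large constant side $L_j$ such that $R_{L_j}<L_j/2$ and
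\[
 \Prob{\Pin(Q_j)}\ge\exp\big(-(\sigma(\nu_j)+\gamma)L_j^{d-1}\big).
\]
Tile a slab by translates of $Q_j$ centered on the hyperplane of $NF_j$. Those within distance $R_{L_j}$ of $NF_j'$ are the \emph{tiles} of $F_j$. Their number is $(\area(F_j')+o(1))(N/L_j)^{d-1}$. For large $N$, all tiles lie in $ND$ and have disjoint interiors, and $u(\cdot/N)$ is constant on each half of a tile. For every $j$ we require the following of the vertices in $ND$:
\begin{enumerate}
\item[(i)] $\Pin$ holds for every tile of $F_j$,
\item[(ii)] no vertex of weight above $L_j^\alpha$ touches a tile of $F_j$,
\item[(iii)] no vertex touches $N(F_j\setminus F_j')$.
\end{enumerate}
The points of $ND$ within distance $t$ of a hyperplane have volume $O(tN^{d-1})$. So the expected number of vertices violating~(ii) is $O(N^{d-1})\cdot\E[(L_j+r(w))\mathbf 1_{w>L_j^\alpha}]$. As $\alpha\beta>1$, this is at most $\gamma N^{d-1}$ if $L_j$ is large. By dominated convergence, the expected number violating~(iii) is at most $(2\gamma\E[r(w)]+o(1))N^{d-1}$. Harris' inequality shows that, for small $\gamma$, all requirements hold together with the claimed probability.

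By~(ii), every vertex in a tile $Q$ belongs to $G_Q$. Color it according to its sign from~(i), using the colors of the two halves of $Q$. Color all other vertices by $u(\cdot/N)$. It remains to show that no edge has two colors.

Suppose first that one endpoint is misplaced in a tile of $F_j$. By~(ii), both weights are at most $L_j^\alpha$. By~(i), the other endpoint then lies in the same tile, and so it has the same color. Suppose now that both endpoints are colored according to $u$ and that their colors differ. The edge meets some $NF_j$, and by~(iii) it does so in $NF_j'$. By~(ii), it has length at most $R_{L_j}$, so both endpoints lie in tiles of $F_j$. The heavier one touches the hyperplane, so by~(i) it is more than $R_{L_j}$ away from the boundary of its tile. Thus both endpoints lie in one tile and have the same color, a contradiction.
\end{proof}

For $d\ge2$ and $m\in(0,1)$, the rate function is
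\begin{equation}\label{eq:J}
 J(m)=\inf\{\mathcal E(u)\colon u\text{ is a partition whose classes have volume at most }m\}.
\end{equation}

\begin{lemma}\label{lem:cont}
The functions $\sigma$ and $J$ are finite and continuous.
\end{lemma}
\begin{proof}
Let $\nu$ and $\nu'$ form an angle $\varphi\le\pi/4$, and let $D$ be a unit cube with normal $\nu'$. Divide its middle section into a fine grid. Over each grid cell, take the piece of the hyperplane with normal $\nu$ through the center of the cell, and join these pieces by walls parallel to $\nu'$. This surface splits $D$ into two classes. The energy is at most $\sigma(\nu)/\cos\varphi+O(\tan\varphi)$, whatever the mesh. Given $\delta$, choose the mesh so that the surface stays within $\delta/4$ of the middle section.

Apply Lemma~\ref{lem:walls}. A.a.s.\ at most $\delta N^d$ vertices of $ND$ lie within $\delta N/4+R$ of the middle section. This event is decreasing, and together with the event of the lemma it implies $\Sep(ND,\delta)$. Hence $\sigma(\nu')\le\sigma(\nu)/\cos\varphi+O(\tan\varphi)$. Since $\sigma$ is bounded and the roles of $\nu,\nu'$ can be exchanged, $\sigma$ is continuous.

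The function $J$ is clearly finite and non-increasing. Let $s$ be an integer with $s^{-d}\le m$, and let $m<m'\le(1+s^{-d})m$. In a partition with classes of volume at most $m'$, at most $1/m$ classes exceed $m$. Each of them fills at least an $m$-fraction of some cell of the grid with side $1/s$. Turning these cells into new classes brings all volumes down to at most $m$. So $J(m)\le J(m')+O(s^{1-d}/m)$, and $J$ is continuous.
\end{proof}

\subsection{A Color for Each Block}\label{sec:blocks}

We now read off a partition from a graph without a large component. Let $G'=G_n^{N^\alpha}$. Removing the heaviest vertices only shrinks components, and it prevents a few vertices from absorbing a constant fraction of the small ones. Divide $[0,N]^d$ into equal cubic \emph{blocks} of side $K=(1+o(1))N^{1/(2d)}$. There are $\Theta(N^{d-1/2})$ of them.

\begin{lemma}\label{lem:blocks}
There is a $c_0>0$ with the following property. Fix $0<m<m'<1$, $A>0$, and a small enough $\delta>0$. Let $q=\lfloor2/m\rfloor+1$, and let $M$ be given by Lemma~\ref{lem:small} for $\eps=\delta$. For large $n$, outside an event of probability at most $\exp(-c_0AN^{d-1})$, the inequality $\lc(G_n)\le m\theta n$ implies that there are
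\begin{itemize}
\item a partition $u_N\in\mathcal K(q,m',A)$ such that $u_N(\cdot/N)$ is constant on each block,
\item a coloring $\chi$ of $G'$ that is constant on components, and
\item a set $X$ of at most $7\delta n$ vertices, with at most $2K^d$ vertices outside $X$ in each block,
\end{itemize}
such that every vertex $v\notin X$ lies in an $M$-small component of $G'$ or has $\chi(v)=u_N(x_v/N)$.
\end{lemma}
\begin{proof}
Let $w_0$ be a large constant, and define $\ell$ by $(4\ell)^d=\lambda w_0^2$. Divide all blocks into equal cubic cells with side in $[\ell,2\ell]$. A \emph{hub} is a vertex with weight in $[w_0,2w_0]$, and a cell is \emph{open} if it contains a hub. Hubs in the same or in neighboring cells are adjacent. Cells are open independently with probability $1-\exp(-\Omega(w_0^{2-\beta}))$.

Call a cube of cells \emph{dense} if it has a \emph{big cluster}, meaning an open cluster with more than a $(1-2^{-d-1})$-fraction of its cells. A \emph{superblock} is a cube made of $2^d$ blocks. It is \emph{regular} if it is dense and all its blocks are dense. In that case the big cluster of the superblock meets, and hence contains, the big clusters of its blocks. By the theorem of Deuschel and Pisztora, we can fix $w_0$ so that a superblock is irregular with probability at most $\exp(-cK^{d-1})$, for a constant $c>0$.

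The superblocks split into $2^d$ families without overlaps. Let $t=\lceil A(N/K)^{d-1}/(d4^d)\rceil$. The probability that some family has $t$ irregular members is at most
\[
 2^d\big(n\exp(-cK^{d-1})\big)^t\le\exp(-2c_0AN^{d-1})
\]
for large $n$, where $c_0$ depends only on $c$ and $d$. We exclude this event.

The \emph{local giant} of a dense block is the component, in the graph induced by the block, that contains the hubs of its big cluster. A block is \emph{typical} if it is dense, has no weight above $N^\alpha$, has between $(1-\delta)K^d$ and $(1+\delta)K^d$ vertices, and has a local giant with at least $(\theta-\delta)K^d$ vertices. A local giant always has $\Omega(K^d)$ vertices, and $K^dN^{-\alpha\beta}\to0$. So by Lemma~\ref{lem:lln}, a block is typical a.a.s. By Chernoff bounds and Lemma~\ref{lem:small}, each of the following fails only with probability $\exp(-\omega(N^{d-1}))$:
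\begin{itemize}
\item all but a $\delta$-fraction of the blocks are typical,
\item there are at most $(1+\delta)n$ vertices,
\item at least $(1-\theta-\delta)n$ vertices lie in $M$-small components of $G'$.
\end{itemize}
Assume that all three hold. Then at most $3\delta n$ vertices lie outside typical blocks. At most $4\delta n$ vertices lie neither in the local giant of a typical block nor in an $M$-small component of $G'$. Let $X$ consist of these two sets.

The \emph{mass} of a component of $G'$ is the fraction of all blocks that are typical and have their local giant in it. If $\lc(G_n)\le m\theta n$, every mass is at most $m\theta/(\theta-\delta)$. Start with one color per component, and merge two colors as long as both have mass at most $m/2$. This gives a coloring $\chi$ with at most $q$ colors. On a dense block, let $u_N(\cdot/N)$ be the color of the hubs of its big cluster. On all other blocks let it be $1$. Each class has volume at most $m\theta/(\theta-\delta)+\delta\le m'$.

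Two neighboring blocks with different colors lie in a common irregular superblock. There are at most $2^d(t-1)$ of these, and each has $d2^{d-1}$ inner faces. Hence $\area(S_{u_N})\le A$.
\end{proof}

\begin{lemma}\label{lem:rate2}
Let $d\ge2$ and $m\in(0,1)$. Then $-n^{-\zeta}\log\Prob{\lc(G_n)\le m\theta n}\to J(m)$, and $J(m)>0$.
\end{lemma}
\begin{proof}
Let $\eps>0$. We start with the lower bound on the probability. By Lemma~\ref{lem:cont} and (P4), there is a polyhedral $u$ with $\mathcal E(u)\le J(m)+\eps$ whose classes have volume strictly less than $m$. On the event of Lemma~\ref{lem:walls}, every component of $G_n$ stays within distance $R$ of $NE$ for some class $E$.

For a class $E$, choose finitely many disjoint axis-parallel cubes in $(0,1)^d$, at positive distance from $E$ and with total volume above $1-m$. Apply Lemma~\ref{lem:lln} to $G_n$ and to these cubes scaled by $N$. A.a.s.\ their giants are part of the giant of $G_n$, which therefore has fewer than $m\theta n$ vertices outside them. So a.a.s.\ the $R$-neighborhood of $NE$ induces no component with more than $m\theta n$ vertices. This event is decreasing, and Harris' inequality gives
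\[
 \Prob{\lc(G_n)\le m\theta n}\ge(1-o(1))\exp\big(-(J(m)+2\eps)N^{d-1}\big).
\]

For the upper bound, fix $m'\in(m,1)$ and $A=(J(m)+1)/c_0$, and let $\mathcal K=\mathcal K(q,m',A)$ with $q$ as in Lemma~\ref{lem:blocks}. We first attach an unlikely event to each $u\in\mathcal K$. For every point $x$ as in (P2), choose $\delta_x>0$ such that
\[
 \Prob{\Sep(Q,\delta_x)}\le\exp\big(-(\sigma(\nu_u(x))-\eps)L^{d-1}\big)
\]
for all cubes $Q$ with normal $\nu_u(x)$ and large side $L$. By (P2) and (P3), there are finitely many disjoint cubes $Q_j\subseteq(0,1)^d$, with centers $x_j$, sides $b_j$, and normals $\nu_j=\nu_u(x_j)$, that contain all but $\eps$ of the energy of $u$ and have the following properties. With $\delta_j=\delta_{x_j}$, the map $u$ takes two distinct colors $i_j^+,i_j^-$ on the two halves of $Q_j$ outside a set of volume $\delta_jb_j^d/4$. Moreover,
\[
 \area(S_u\cap Q_j)\ge b_j^{d-1}/2,\qquad\qquad\int_{S_u\cap Q_j}\sigma(\nu_u)\le(\sigma(\nu_j)+\eps)\,b_j^{d-1}.
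\]
In particular, $\sum_jb_j^{d-1}\le2A$. Let $\mathcal A_u$ be the intersection of the independent events $\Sep(NQ_j,\delta_j)$. Since $\mathcal E(u)\ge J(m')$, we obtain for large $N$
\begin{equation}\label{eq:Au}
 \Prob{\mathcal A_u}\le\exp\big(-(J(m')-(4A+1)\eps)N^{d-1}\big).
\end{equation}

Let $\delta(u)=\min_j\delta_jb_j^d/20$. By (P1), finitely many of the open balls with center $u$ and radius $\delta(u)$ cover $\mathcal K$. Apply Lemma~\ref{lem:blocks} with a $\delta$ below all their radii, and suppose that $u_N$ lies in the ball around $u$. We claim that $\mathcal A_u$ holds.

Fix $j$. Give each $M$-small component of $G'$ the sign of the side of the middle hyperplane of $NQ_j$ on which one of its vertices lies. Give every other component the sign $+$ if its color is $i_j^+$, and $-$ otherwise. As $G_{NQ_j}$ is a subgraph of $G'$, this defines a signing. Consider a block that lies in one half of $NQ_j$, is more than $M\,r(M)$ away from the middle hyperplane, and has the color $i_j^\pm$ of that half under $u_N$. In such a block, only vertices of $X$ can be misplaced. The other blocks meeting $NQ_j$ have total volume at most $(\delta_jb_j^d/4+\delta(u)+o(1))n$. So the number of misplaced vertices is at most
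\[
 7\delta n+2\big(\delta_jb_j^d/4+\delta(u)+o(1)\big)n\le\delta_j(b_jN)^d,
\]
which proves the claim.

Thus $\Prob{\lc(G_n)\le m\theta n}$ is at most $\exp(-(J(m)+1)N^{d-1})$ plus a constant times the bound in~\eqref{eq:Au}. Letting $\eps\to0$ and then $m'\to m$ proves the convergence.

Finally, apply Lemma~\ref{lem:blocks} with an $A>0$ so small that $\mathcal K(q,m',A)$ is empty. The probability is then at most $\exp(-c_0AN^{d-1})$, so $J(m)\ge c_0A>0$.
\end{proof}

\subsection{The Exact Rate for All Sizes}\label{sec:final}

To reach sublinear sizes $k$, we apply the results so far to cells whose volume is a large multiple of $k$. The cost of separating these cells from each other turns out to be of lower order.

\begin{theorem}\label{thm:main}
Let $G\sim\mathcal G(n,\mathbb B^d,\tau,\lambda)$ be a threshold GIRG with $d\ge1$, $\tau\in(2,3)$, and $\lambda>0$, and let $\zeta$ be as in~\eqref{eq:zeta}. For $d=1$ let $J=\lambda^{(\tau-1)/2}\Phi$ with $\Phi$ from~\eqref{eq:Phi}, and for $d\ge2$ let $J$ be given by~\eqref{eq:J}. Then $J$ is positive and continuous on $(0,1)$, and $\kappa=\lim_{m\to0}m^{1-\zeta}J(m)$ exists in $(0,\infty)$. For every $k=k(n)\to\infty$ with $\limsup k/n<\theta$,
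\[
 \Prob{\lc(G)\le k}=\exp\Big(-(1+o(1))\,J\Big(\frac k{\theta n}\Big)\,n^\zeta\Big).
\]
\end{theorem}
\begin{proof}
Positivity and continuity were shown in Lemmas~\ref{lem:Phi}, \ref{lem:cont}, and~\ref{lem:rate2}. By passing to subsequences, we may assume that $k/(\theta n)$ converges. If the limit is positive, the claim follows from Lemmas~\ref{lem:rate1} and~\ref{lem:rate2}, since the probability is monotone in $k$ and $J$ is continuous.

Now let $k=o(n)$, and fix any $m\in(0,1)$. Divide $[0,N]^d$ into $s^d$ equal cubic cells, where $s=\lfloor(m\theta n/k)^{1/d}\rfloor$. Each has volume $n_0=(1+o(1))k/(m\theta)\to\infty$. By the first case,
\[
 p:=\Prob{\lc(G_{n_0})\le k}=\exp\big(-(J(m)+o(1))n_0^\zeta\big).
\]
The expected number of vertices in a cell that touch its boundary is at most $Cn_0^\zeta$, with $C$ independent of $m$. Indeed, it is at most $2\int_0^{n_0}(x/\lambda)^{-\beta/2}dx$ for $d=1$, and at most $2d\,\E[r(w)]\,n_0^\zeta$ for $d\ge2$. If no cell has such a vertex, no edge leaves a cell. Harris' inequality and the independence of the cells give
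\begin{equation}\label{eq:sandwich}
 \big(p\exp(-Cn_0^\zeta)\big)^{s^d}\le\Prob{\lc(G)\le k}\le p^{s^d}.
\end{equation}
We have $s^dn_0^\zeta=(1+o(1))\,m^{1-\zeta}\,n(\theta/k)^{1-\zeta}$. So every limit point of
\[
 \frac{-\log\Prob{\lc(G)\le k}}{n(\theta/k)^{1-\zeta}}
\]
lies in $[m^{1-\zeta}J(m),\,m^{1-\zeta}(J(m)+C)]$. This holds for every $m$, and the length of the interval tends to $0$ with $m$. Hence the ratio converges to some $\kappa\in(0,\infty)$, and $m^{1-\zeta}J(m)\to\kappa$ as $m\to0$. The latter implies $J(k/(\theta n))\,n^\zeta=(\kappa+o(1))\,n(\theta/k)^{1-\zeta}$, which completes the proof.
\end{proof}

The example in the introduction follows from~\eqref{eq:two}, which gives $\Phi(1/2)=2/(3-\tau)$. For sublinear $k$, the shape of the ground space does not matter. The torus only adds edges, and it adds none if no vertex touches the boundary of its cell. So~\eqref{eq:sandwich} holds there too. With the limit from Lemma~\ref{lem:Phi}, we obtain the following.

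\begin{corollary}
Let $k\to\infty$ with $k=o(n)$. With either the box or the torus as ground space,
\[
 -\log\Prob{\lc(G)\le k}=(1+o(1))\cdot
 \begin{cases}
  \dfrac{2}{3-\tau}\,n\,\Big(\dfrac{\lambda\theta}{k}\Big)^{(\tau-1)/2}&\text{if }d=1,\\[2ex]
  \kappa\,n\,(\theta/k)^{1/d}&\text{if }d\ge2.
 \end{cases}
\]
\end{corollary}

\section{Conclusion}

To leading order in the exponent, the cheapest way to make the giant of a threshold GIRG small is to cut the ground space into pieces and leave each piece typical. In one dimension, all pieces but one can be taken as long as allowed, and the cut consists of removing the vertices above an explicit curve. In higher dimensions, the pieces solve a minimal partition problem.

Some questions remain. As in lattice percolation, the surface tension is defined by a limit, and we have no closed formula for it. On the torus we have determined the constant only for $k=o(n)$. We also do not treat sizes with $k/n\to\theta$, or positive temperatures, where long random edges can change the power of $n$~\cite{jkm1,jkm2}.

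\appendix
\section{Proofs of the Lemmas on Typical Components}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Choose $M$ so that a vertex added to $G_\infty$ lies in an $M$-small component with probability at least $1-\theta-\eps/4$. Weights have finite mean, so we can choose $M'>M$ such that $\gamma=\E[w\mathbf 1_{w>M'}]$ satisfies $6\cdot2^d\lambda M^2\gamma\le\eps/4$.

Fill all but $o(n)$ of the volume of $[0,N]^d$ with disjoint axis-parallel cubes of a large constant side. A \emph{candidate} is an $M$-small component of the graph induced by one such cube $B$ whose $L_\infty$-distance from the complement of $B$ exceeds $(\lambda MM')^{1/d}$. As $M$-small components have bounded diameter, Mecke's formula shows that the candidates in $B$ contain at least $(1-\theta-\eps/2)|B|$ vertices in expectation. These counts are non-negative, independent, and identically distributed. So with probability $1-e^{-\Omega(n)}$, the candidates contain at least $(1-\theta-3\eps/4)n$ vertices in total.

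A candidate is a component of $G_n^W$ unless one of its vertices has a neighbor with weight in $(M',W]$. Let $\Sigma$ be the sum of all weights of $G_n$ in this range. Since $e^x-1\le2x$ on $[0,1]$, we have $\E[e^{\Sigma/W}]\le e^{2\gamma n/W}$. So $\Sigma\le3\gamma n$ with probability at least $1-e^{-\gamma n/W}$. For $G_n$ itself, that is, for $W=\infty$, the same inequality holds a.a.s.\ by the law of large numbers.

Condition on the vertices of weight above $M'$, and assume $\Sigma\le3\gamma n$. Their neighbors in $G_n^W$ of weight at most $M$ lie in a fixed region of volume at most $2^d\lambda M\Sigma\le\eps n/(8M)$. With probability $1-e^{-\Omega(n)}$, this region contains at most $\eps n/(4M)$ vertices of weight at most $M$. The affected candidates then contain at most $\eps n/4$ vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
The vertices of weight at least $\sqrt{n/\lambda}$ form a clique, the \emph{core}. A.a.s.\ it is non-empty and thus contains the heaviest vertex. Let $Z$ be the number of vertices with a path to the core.

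We use layer paths as in~\cite[Lemma~1]{bfkrz}. Let $t<\sqrt{n/\lambda}$. A vertex of weight at least $t$ lies in an axis-parallel subcube of $[0,N]^d$ with volume $\lambda t^2$, and it is adjacent to all vertices in this subcube with weight in $[2t,4t)$. There is no such vertex with probability $\exp(-ct^{2-\beta})$, for a constant $c>0$. We apply this for $t=w,2w,4w,\dots$, which involves disjoint weight ranges. So a vertex of weight $w$ reaches the core through heavier vertices, except with probability at most
\[
 p(w)=\sum_{j\ge0}\exp\big(-c(2^jw)^{2-\beta}\big).
\]
This tends to $0$ as $w\to\infty$. In $G_\infty$ the same argument produces an infinite path, so $\theta>0$.

Fix $M$. Given the vertices of $G_\infty$ with weight below $M$, an infinite component on them is unbounded and thus almost surely has a neighbor of weight at least $M$. So every infinite component of $G_\infty$ contains such a weight. Paths are finite, so a vertex $v$ added to $G_n$ at a uniform position is connected to a vertex of weight at least $M$ with probability at least $\theta-o(1)$.

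Reveal the vertices in order of increasing weight. Stop as soon as $v$ has been revealed and its component among the revealed vertices contains a weight of at least $M$. The last revealed vertex then belongs to this component and has weight at least $M$, and the heavier vertices still form a Poisson process. Hence $v$ is connected to the core with probability at least $(\theta-o(1))(1-p(M))$. As $M$ is arbitrary, Mecke's formula gives $\E[Z]\ge(\theta-o(1))n$.

By Lemma~\ref{lem:small}, for every $\eps>0$ there is an $M$ such that a.a.s.\ at most $(\theta+\eps)n$ vertices lie in components with more than $M$ vertices. In particular, $Z\le(\theta+\eps)n$ a.a.s. Since $Z$ is at most the number of vertices, $Z/n$ is uniformly integrable. Together with the bound on $\E[Z]$, this gives $Z/n\to\theta$ in probability. It also leaves at most $2\eps n$ vertices for any other component, a.a.s.
\end{proof}

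\end{document}
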